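\documentclass[aps]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sch}{Schr\"odinger }
\newcommand{\Pai}{Painlev\'e }
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The higher order nonlinear \Sch equation,\\ the truncation of
  Hirota's expansion and new chirped solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Hirota and Sasa-Satsuma equations are integrable members of the
  Kodama-Hasegawa family of higher order nonlinear \Sch equations, and
  their solitons are quotients of finite sums of exponentials. Gilson,
  Hietarinta, Nimmo and Ohta bilinearized a one-parameter family
  containing both equations, and left open whether Hirota's expansion
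  terminates for any other value of the parameter. We prove that for
  all other values it gives only real modified Korteweg--de~Vries
  solutions with a constant phase, however many exponentials are used.
  We also settle the corresponding question for the full
  Kodama-Hasegawa equation with third order dispersion. There the
  answer is different: solitons of this form with a nontrivial phase
  exist for an infinite sequence of non-integrable equations, which we
  determine exactly and which includes the case of pure
  self-steepening. These solitons belong to a family of chirped bright
  pulses that we obtain in closed form for a whole interval of
  coefficients.
\end{abstract}

\maketitle

\section{Introduction}
For very short pulses in an optical fiber the nonlinear \Sch equation
has to be corrected by third order dispersion and by two nonlinear
derivative terms. The result is the Kodama-Hasegawa equation \cite{KH}
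\begin{equation}\label{KH}
iq_\xi+\alpha_1q_{\tau\tau}+\alpha_2|q|^2q
+i[\beta_1q_{\tau\tau\tau}+\beta_2|q|^2q_\tau+\beta_3q(|q|^2)_\tau]=0 .
\end{equation}
We allow arbitrary real coefficients with $\beta_1\neq0$. The subject
of this paper is to find all coefficients for which Hirota's direct
method can produce solitons of \eqref{KH} with a nontrivial phase. We
begin by recalling what is known and by stating the problem precisely.

\subsection{Normal form}
A change of carrier and of frame removes the term $q_{\tau\tau}$
\cite{GHNO}. After a rescaling of time we are left with
\begin{equation}\label{main}
q_t+q_{xxx}+a|q|^2q_x+\beta q(|q|^2)_x+i\alpha|q|^2q=0,
\end{equation}
where
\[
a=\frac{\beta_2}{\beta_1},\qquad \beta=\frac{\beta_3}{\beta_1},\qquad
\alpha=\frac{\beta_2\alpha_1-3\beta_1\alpha_2}{3\beta_1^2}.
\]
Gilson, Hietarinta, Nimmo and Ohta \cite{GHNO} studied the subfamily
$\alpha=0$, scaled so that $a=6$.

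\subsection{Integrable cases}
The \Pai test \cite{GSB,MTC,Sa} and the prolongation method \cite{NR}
single out the equations of Hirota \cite{H} ($\alpha=0$, $\beta=0$)
and of Sasa and Satsuma \cite{SS} ($\alpha=0$, $\beta/a=1/2$). In
\cite{GHNO} the latter was derived from the three-component KP
hierarchy, which gave its bilinear forms and its bright multi-soliton
solutions. KP reductions have since been used to construct dark
solitons \cite{Oh}, breathers \cite{WWSF}, rogue waves \cite{FSZW},
and solitons of coupled systems under various boundary conditions
\cite{SF,SCZWF}. All of these results concern integrable equations.

\subsection{Frozen solutions}
Extending slightly the terminology of \cite{GHNO}, we call a solution
{\em frozen} if
\begin{equation}\label{frozen}
q=e^{i(bx+\chi(t))}\rho(x,t)
\end{equation}
with a real constant $b$ and real functions $\chi,\rho$. Such
solutions do not require integrability. For $\alpha=0$ we can multiply
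by a constant phase any real solution of the modified
Korteweg--de~Vries (mKdV) equation \cite{GSB}
\begin{equation}\label{mkdv}
\rho_t+\rho_{xxx}+(a+2\beta)\rho^2\rho_x=0 .
\end{equation}
For $\beta\ne0$ and $a+2\beta>0$ there is the pulse of Potasek and
Tabor \cite{PT,KRS},
\begin{equation}\label{PT}
q=p\sqrt{\frac{6}{a+2\beta}}\;\frac{e^{i\im\eta}}{\cosh\re\eta},\qquad
\eta=\lambda x-\lambda^3t+\eta_0,\qquad \lambda=p+\frac{i\alpha}{2\beta},
\end{equation}
whose stability was studied in \cite{PY}. Multi-hump embedded solitons
of a third order equation have been found by numerical and asymptotic
methods \cite{YA}. Chirped pulses are known in closed form when third
order dispersion is absent \cite{VPPKG}, and there are combined
solitary waves on a continuous-wave background \cite{LLTZ}.

\subsection{The truncation problem}
For $a=6$, $\alpha=0$ the substitution $q=G/F$, with $F$ real, leads to
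\begin{equation}\label{bil}
D_x^2F\cdot F=\tfrac23(\beta+3)GG^*,\qquad
F\,(D_x^3+D_t)G\cdot F=\beta G\,D_xG\cdot G^*,
\end{equation}
and in \cite{GHNO} this pair was split into bilinear equations for
every $\beta$. The expansion of $F$ and $G$ in exponentials was shown
there to terminate for $\beta=0$ and $\beta=3$, and the question was
left open for other $\beta$. For the general equation \eqref{KH} the
existence of multi-soliton solutions had already been left undecided
in \cite{GSB}.

The \Pai test does not answer these questions. It is a statement about
the general solution, whereas a terminating expansion is a very special
solution, and special solutions of a non-integrable equation can be
meromorphic. We will see that this does happen here.

By an {\em exponential polynomial} we mean a finite linear combination
of functions $e^{\lambda x+\mu t}$, with complex constant coefficients
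and complex $\lambda,\mu$. By a {\em soliton solution} of \eqref{main}
we mean a nonzero solution which is a quotient of two exponential
polynomials, is smooth for real $x,t$, and tends to zero as
$x\to\pm\infty$ for each $t$. We do not restrict the number of
exponentials, the degrees or the resonances among the exponents, and
we do not assume any bilinear form.

\subsection{Outline}
The results are stated in Sec.~\ref{S:res}, and the new solitons are
verified in Sec.~\ref{S:ver}. The rest of the paper shows that our list
of equations is complete. In Sec.~\ref{S:poles} we find that a solution
can have two kinds of poles, and that it is frozen if it has only the
first kind. In Sec.~\ref{S:skew} we exclude the second kind in the
cases where it is allowed locally but does not occur.

\section{Truncating cases and new one-soliton solutions}\label{S:res}
The answer involves the increasing sequence
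\begin{equation}\label{Lam}
\Lambda_k=\frac{5(k^2-1)}{2(k^2+11)},\qquad
\Lambda_1=0,\quad\Lambda_2=\tfrac12,\quad\Lambda_3=1,\quad
\Lambda_4=\tfrac{25}{18},\quad\Lambda_5=\tfrac53,\ \dots
\end{equation}

\begin{theorem}\label{T1}
Equation \eqref{main} can have a soliton solution that is not frozen
only if $a\neq0$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha=0$, and $\beta/a=0$ or $\beta/a=1/2$;
\item[(ii)] $\alpha\neq0$, and $\beta/a=\Lambda_k$ for a positive
  integer $k$.
\end{enumerate}
For all other coefficients, every soliton solution is a constant phase
times a real solution of \eqref{mkdv} if $\alpha=0$, and is the single
pulse \eqref{PT} if $\alpha\ne0$.
\end{theorem}

The same proof answers the question of \cite{GHNO}, without any
assumption of smoothness or decay.

\begin{corollary}\label{C1}
Let $\beta\neq0,\pm3$. If nonzero exponential polynomials $F=F^*$ and
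$G$ satisfy \eqref{bil}, then $G/G^*$ is constant.
\end{corollary}

For instance, an expansion that starts with
$G=\epsilon(\gamma_1e^{\eta}+\gamma_2e^{\eta^*})+\dots$, where
$\eta=\lambda x-\lambda^3t$ and $\lambda$ is not real, can terminate
only if $|\gamma_1|=|\gamma_2|$. This is the starting term of the real
mKdV breather. At $\beta=-3$ the first equation in \eqref{bil}
degenerates, and we will see that there are no soliton solutions at all.

Case (i) consists of the Hirota and Sasa-Satsuma equations. Case (ii)
is realized by the following solutions, which appear to be new.
Suppose that
\[
a\neq0,\qquad \alpha\neq0,\qquad 0\le\beta/a<5/2,
\]
and define the real number $k\geq1$ by $\beta/a=\Lambda_k$, that is,
\[
\kappa:=k^2=\frac{5a+22\beta}{5a-2\beta}.
\]
Let $y\in(\frac34,1]$ be a root of
\begin{equation}\label{quartic}
\kappa\,\Pi(y)=4y(3y+2),\qquad \Pi(y)=27y^4+18y^3-12y^2-10y-3 .
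\end{equation}
Such a root exists because $\Pi(\frac34)<0$ and $\Pi(1)=20$. Put
\begin{equation}\label{gP}
g=-\frac{y+1}{2y},\qquad P=-3\kappa(y+1),\qquad
R(\sigma)=\sigma^2+P\sigma+\kappa g^2 .
\end{equation}
Then $R(2)<4-\frac{21}2\kappa+\frac{49}{36}\kappa<0$, so we can define
the real numbers
\begin{equation}\label{Mnu}
M=\sqrt{-R(2)},\qquad \Delta=\sqrt{(P+4)^2+4M^2},\qquad
w=-\frac{\kappa+11}{a},\qquad
\nu=\frac{\alpha w}{5k(5\kappa+1)(y+1)} .
\end{equation}
Finally, with $\pm$ denoting the sign of $a$, let
\begin{equation}\label{hd}
h=\pm\frac{P+4+2iM}{\Delta},\qquad
d=\pm\frac{P+4+M^2-ikgM}{\Delta},\qquad
C=|\nu|M\sqrt{\frac{8|w|}{\Delta}},\qquad
\lambda=\nu\Big[\frac M2+ik\Big(2+y+\frac g2\Big)\Big].
\end{equation}

\begin{theorem}\label{T2}
With these constants and any complex $\eta_0$, the function
\begin{equation}\label{new}
q=C\,e^{\eta}\,\frac{(1+dE)(1+hE)^{k-1}}{(1+h^*E)^{k+1}},\qquad
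E=e^{\eta+\eta^*},\qquad \eta=\lambda x-\lambda^3t+\eta_0,
\end{equation}
is a smooth, exponentially localized solution of \eqref{main}, and it
is not frozen. For integer $k$ it is a soliton solution, with
$G=Ce^\eta(1+dE)(1+hE)^{2k}$ and $F=|1+hE|^{2k+2}$.
\end{theorem}

Principal values are meant for non-integer powers. Combining the two
theorems with the solutions of \cite{H,SS} we obtain:

\vskip 0.2cm
\noindent{\em For $a>0$, equation \eqref{main} has a soliton solution
  that is not frozen if and only if (i) or (ii) holds.}

\vskip 0.2cm
\noindent
In case (ii) the sign of $a$ plays no role. Unlike \eqref{PT}, the
pulse \eqref{new} has a width that is fixed by the equation.

The simplest example is $k=1$, $y=1$. This is Hirota's equation with a
mismatched Kerr term, for which \eqref{PT} does not exist. After a
shift of $\eta_0$ we find that
\begin{equation}\label{ex}
q=2\sqrt{14}\;e^\eta\,\frac{2+(5+i\sqrt7)E}{[1-(1+i\sqrt7)E]^2},\qquad
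\lambda=\sqrt7+5i,
\end{equation}
solves $q_t+q_{xxx}+6|q|^2q_x-60i|q|^2q=0$. The value $k=3$ corresponds
to $\beta_2=\beta_3$, where the nonlinear derivative terms in
\eqref{KH} combine into the self-steepening term $(|q|^2q)_\tau$. For
this equation the expansion therefore terminates on a chirped soliton
whenever $\alpha\ne0$, but never on one when $\alpha=0$.

\section{Verification of the new solitons}\label{S:ver}
\subsection{Amplitude and phase}
We write $r=q^*$ and treat \eqref{main} and its conjugate as a system
for two independent functions. Let
\[
N=qr,\qquad J=q_xr-qr_x,\qquad q=\rho e^{\psi},\qquad r=\rho e^{-\psi},
\qquad s=\psi_x=\frac{J}{2N}.
\]
The system is equivalent to
\begin{align}
\rho_t+\rho_{xxx}+3s(\rho s)_x+(a+2\beta)\rho^2\rho_x&=0,\label{even}\\
\rho\psi_t+\rho s_{xx}+3(\rho_xs)_x+\rho s^3+(as+i\alpha)\rho^3&=0.
\label{odd}
\end{align}
Multiplying \eqref{even} by $2\rho$ gives the conservation law
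\begin{equation}\label{mass}
N_t+\big[N_{xx}-3q_xr_x+\tfrac12(a+2\beta)N^2\big]_x=0 .
\end{equation}
For a traveling wave $q=e^{\omega t}u(z)$, $r=e^{-\omega t}v(z)$,
$z=x-ct$, we put $\ell=\rho'/\rho$. Then (\ref{even},\ref{odd}) follow
from
\begin{align}
2\ell'+\ell^2+3s^2+\tfrac12(a+2\beta)N-c&=0,\label{tw1}\\
s''+3\ell s'+(3\ell'+3\ell^2+s^2+aN-c)s+i\alpha N+\omega&=0.\label{tw2}
\end{align}
The function \eqref{new} is such a wave. Since $Ce^\eta$ solves the
linearized equation, the left-hand sides of (\ref{tw1},\ref{tw2}) tend
to zero as $E\to0$. It is therefore enough to show that they are
constant.

\subsection{Reduction to Laurent polynomials}
We have $|h|=1$, and also $|d|=1$ because $2(P+4)+M^2+\kappa g^2=4$.
Neither number is real, so \eqref{new} is smooth and has no zeros, and
$|q|\sim CE^{1/2}$ as $E\to0$, $|q|\sim CE^{-1/2}$ as $E\to\infty$.
Define
\begin{equation}\label{sigma}
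\sigma=2\,\frac{|1+dE|^2}{|1+hE|^2},\qquad\text{so that}\qquad
\frac1{\sigma-2}=\pm\frac{\Delta|1+hE|^2}{4M^2E}
=\frac{P+4\pm\Delta\cosh(\eta+\eta^*)}{2M^2}.
\end{equation}
Let a dot denote $(i\nu)^{-1}\partial_x$. As
$\partial_x(\eta+\eta^*)=\nu M$, the last formula gives
\begin{equation}\label{sigmaode}
\dot\sigma^2=(\sigma-2)^2R(\sigma).
\end{equation}
From \eqref{new} we obtain
\[
N=\frac{C^2E|1+dE|^2}{|1+hE|^4},\qquad
\partial_x\arg q=\im\lambda+\nu ME\Big[\frac{\im d}{|1+dE|^2}
+\frac{2k\im h}{|1+hE|^2}\Big],
\]
which in terms of $\sigma$ become
\begin{equation}\label{Ns}
N=(i\nu)^2w\,\sigma(\sigma-2),\qquad s=i\nu kS,\qquad
S=\sigma+y+\frac g\sigma .
\end{equation}
In particular $s$ is not constant, so $q$ is not frozen.

Write $\ell=i\nu L$, $c=(i\nu)^2\hat c$ and $\Gamma=\kappa g^2$. Then
$L=(\sigma-1)\dot\sigma/[\sigma(\sigma-2)]$, and \eqref{sigmaode} gives
\begin{align*}
L^2&=\sigma^2+(P-2)\sigma+\Gamma-2P+1+\frac{P-2\Gamma}{\sigma}
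+\frac{\Gamma}{\sigma^2},\\
2\dot L&=2\sigma^2+(P-4)\sigma-P+\frac{2(\Gamma-P)}{\sigma}
-\frac{4\Gamma}{\sigma^2}.
\end{align*}
Since $(a+2\beta)w=-6(\kappa+1)$, equation \eqref{tw1} reads
\[
2\dot L+L^2+3\kappa S^2-3(\kappa+1)\sigma(\sigma-2)=\hat c .
\]
The terms $\sigma^{\pm2}$ cancel. The coefficients of $\sigma$ and
$\sigma^{-1}$ are $2P+6\kappa(y+1)$ and $6\kappa gy-P$, and both vanish
by \eqref{gP}. Thus \eqref{tw1} holds, and
$\hat c=\Gamma-3P+1+3\kappa(y^2+2g)$.

Apart from $\omega$, the left-hand side of \eqref{tw2} is $k(i\nu)^3$
times
\begin{equation}\label{oddL}
\ddot S+3L\dot S+WS+5(5\kappa+1)(y+1)\,\sigma(\sigma-2),
\end{equation}
where $W=3\dot L+3L^2+\kappa S^2-(\kappa+11)\sigma(\sigma-2)-\hat c$.
The two ingredients are
\begin{align*}
\ddot S+3L\dot S&=(\sigma-2)\Big[5\sigma^2+\big(\tfrac92P-5\big)\sigma
+4\Gamma-4P-3g+\frac{g-3\Gamma-\frac52gP}{\sigma}
-\frac{2g\Gamma}{\sigma^2}-\frac{g\Gamma}{\sigma^3}\Big],\\
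W&=-5\sigma^2+\big(\tfrac{23}6P+10\big)\sigma
+2\Gamma-\tfrac92P+2-2\kappa(y^2+2g)
+\frac{\frac13P-3\Gamma}{\sigma}-\frac{2\Gamma}{\sigma^2}.
\end{align*}
In \eqref{oddL} the terms $\sigma^{\pm3}$ cancel, and the other
nonconstant terms have the coefficients
\begin{align*}
\sigma^2:&\quad \tfrac{25}3\,[P+3\kappa(y+1)],\\
\sigma:&\quad 6\Gamma+\tfrac16(23y-5)P-2\kappa(y^2+2g)+2-8g
=\frac{4y(3y+2)-\kappa\Pi(y)}{2y^2},\\
\sigma^{-1}:&\quad \big(\tfrac12g+\tfrac13y\big)(P-6\kappa gy),\\
\sigma^{-2}:&\quad \tfrac13g\,(P-6\kappa gy).
\end{align*}
They all vanish by (\ref{quartic},\ref{gP}). This proves
Theorem~\ref{T2}.

\section{Poles and frozen solutions}\label{S:poles}
\subsection{The two kinds of poles}
We start with a leading order analysis of the kind used in the \Pai
test \cite{GSB,MTC,Sa}. It is essential to allow different orders for
$q$ and $r$. Let $\phi=x-x_0(t)$, and let
\[
q=\phi^m\big(q_0(t)+O(\phi)\big),\qquad
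r=\phi^{m'}\big(r_0(t)+O(\phi)\big),\qquad q_0r_0\neq0,
\]
be a local meromorphic solution with $\min(m,m')<0$.

\begin{lemma}\label{L1}
We have $m=k-1$ and $m'=-k-1$ for an integer $k$, and
\begin{equation}\label{lead}
(a+2\beta)q_0r_0=-6(k^2+1),\qquad k\,(aq_0r_0+k^2+11)=0 .
\end{equation}
\end{lemma}

{\em Proof.} Suppose that $m+m'\geq-1$ and, say, $m<0$. Then $q_{xxx}$
has order $m-3$ and all other terms in \eqref{main} have order at least
$m-2$, which is impossible. Suppose next that $m+m'<-2$. The leading
term of $N_{xx}-3q_xr_x$ is
\[
(m^2-mm'+m'^2-m-m')\,q_0r_0\,\phi^{m+m'-2}\neq0,
\]
and $N^2$ is strictly more singular. Whether or not $a+2\beta$
vanishes, the bracket in \eqref{mass} then has order at most $m+m'-2$,
and its derivative cannot be balanced by $N_t$. Hence $m+m'=-2$. The
leading terms of the two equations now give
\[
(k-1)(k-2)(k-3)+q_0r_0[a(k-1)-2\beta]=0
\]
and the same relation with $k$ replaced by $-k$. Their sum and
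difference are \eqref{lead}. \hfill$\square$

\medskip
We call the pole {\em symmetric} if $k=0$ and {\em skew} otherwise. By
\eqref{lead} there are no poles if $a+2\beta=0$, and skew poles require
$a\neq0$ and $\beta/a=\Lambda_{|k|}$.

\begin{lemma}\label{L2}
At a symmetric pole $N$ has zero residue. If $\beta\neq0$ and
$a\neq2\beta$, then $J-i\alpha N/\beta$ is regular there.
\end{lemma}

{\em Proof.} Here $\psi$ is regular, and we can write
$\rho=\rho_0\phi^{-1}+\rho_1+\dots$ and $s=s_0+s_1\phi+\dots$, with
$(a+2\beta)\rho_0^2=-6$. The terms $\phi^{-3}$ in \eqref{even} give
$\rho_1=0$. The terms $\phi^{-3}$ and $\phi^{-2}$ in \eqref{odd} give
\[
6s_0+(as_0+i\alpha)\rho_0^2=0,\qquad (3+a\rho_0^2)s_1=0,
\]
that is, $2\beta s_0=i\alpha$ and $(a-2\beta)s_1=0$. Under the stated
conditions $s-s_0=O(\phi^2)$, so $J-i\alpha N/\beta=2N(s-s_0)$ is
regular. \hfill$\square$

\subsection{Quotients of exponential polynomials}
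The exponents $(\lambda,\mu)$ that occur in $q$ and $r$ generate a free
abelian group of finite rank. Let $X_1,X_2,\dots$ be the exponentials
corresponding to a basis. They are algebraically independent, $q$ and
$r$ are rational functions of them, and the equations are identities
between rational functions. It follows that {\em the pair $(q,r)$
  remains a solution when each $X_i$ is multiplied by an arbitrary
  nonzero constant}.

We say that an irreducible Laurent polynomial $f$ in the $X_i$ is
{\em moving} if its terms do not all have the same $x$-exponent
$\lambda$. Then $f$ does not divide $f_x$: the quotient would have to
be constant, since all monomials of $f_x$ occur in $f$. By rescaling
the $X_i$ we can bring a generic point of the hypersurface $f=0$ to
$x=t=0$, and there $f$ has a simple zero along a curve $x=x_0(t)$.
Thus Lemmas~\ref{L1} and \ref{L2} apply to every moving factor in the
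reduced denominator of $q$ or $r$. We refer to the moving factors of a
reduced denominator as moving poles.

Order the complex numbers first by real part and then by imaginary
part. Let $\lambda_+(G)$ and $\lambda_-(G)$ be the largest and the
smallest $x$-exponent in $G$. They are additive under multiplication,
so we may define $\lambda_\pm(G/F)=\lambda_\pm(G)-\lambda_\pm(F)$. We
call a quotient $Y$ {\em small} if $Y=0$ or
$\lambda_+(Y)<0<\lambda_-(Y)$. Sums of small quotients are small, and
so is the product of a small quotient and a logarithmic $x$-derivative.
Also $(\log F)_{xx}$ is small, because the extreme terms cancel in
$FF_{xx}-F_x^2$.

\begin{lemma}\label{L3}
(a) A small quotient without moving poles is zero. (b) For a soliton
solution, $N$ is small.
\end{lemma}

{\em Proof.} (a) If $Y=G/F\ne0$ and $F$ has no moving factor, then
$\lambda_+(F)=\lambda_-(F)$. Hence $\lambda_+(Y)\ge\lambda_-(Y)$, and
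$Y$ is not small.

(b) Write $q=G/F$ and fix $t$ so that the coefficient of each
$e^{\lambda x}$ occurring in $G$ is nonzero. As $x\to+\infty$, the
function $e^{-x\re\lambda_+(G)}G$ differs by $o(1)$ from a nonzero
trigonometric sum, so it does not tend to zero. On the other hand
$|G|=|q||F|=o(e^{x\re\lambda_+(F)})$. Therefore $\re\lambda_+(q)<0$.
The same argument applies to $r$ and to $x\to-\infty$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T1} and Corollary~\ref{C1}}
We need one more fact, which is proved in Sec.~\ref{S:skew}.

\begin{proposition}\label{P1}
Let $\alpha=0$, $a\ne0$ and $\beta/a=\Lambda_k$ with an integer
$k\geq3$. If $q,r$ are nonzero quotients of exponential polynomials
solving the system and $N$ is small, then none of their moving poles is
skew.
\end{proposition}

Now let the coefficients be outside (i) and (ii), and let $q$ be a
nonzero quotient that solves \eqref{main} and has small $N$. If
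$a+2\beta=0$, then Lemmas~\ref{L1} and \ref{L3} give $N=0$, a
contradiction. So $a+2\beta\neq0$, and since $\Lambda_1$ and
$\Lambda_2$ are excluded we have $\beta\neq0$ and $a\neq2\beta$. By
Lemma~\ref{L1} and Proposition~\ref{P1} all moving poles are symmetric.
The quotient
\[
J-\frac{i\alpha}\beta N=N\Big(\frac{q_x}q-\frac{r_x}r-\frac{i\alpha}\beta\Big)
\]
is small, and by Lemma~\ref{L2} it has no moving poles. Hence it
vanishes, and $s=ib$ with $b=\alpha/(2\beta)$.

If $\alpha=0$, then $\psi_x=0$, and \eqref{odd} gives $\psi_t=0$. Thus
$q/q^*$ is constant and \eqref{even} is the mKdV equation. This proves
the part $\alpha=0$ of the theorem. It also proves the corollary,
because \eqref{bil} implies \eqref{main} and
$N=3(\log F)_{xx}/(\beta+3)$, which is small.

If $\alpha\ne0$, then $e^{-2ibx}q/q^*$ is a meromorphic function of $t$
alone, of modulus one for real $t$. So $q$ has the form \eqref{frozen}
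with smooth $\chi$, and (\ref{odd},\ref{even}) become
\[
\rho_{xx}+\tfrac13(a+2\beta)\rho^3=p^2\rho,\qquad
\rho_t+(p^2-3b^2)\rho_x=0,\qquad\text{where}\quad 3p^2=b^2-\chi'/b .
\]
By the second equation the profile is only translated in time, so the
real number $p^2$ is constant. The first equation has a nonzero smooth
decaying solution only if $p^2>0$ and $a+2\beta>0$, and this solution
gives \eqref{PT}. \hfill$\square$

\section{Exclusion of skew poles}\label{S:skew}
In this section $\alpha=0$, $\beta/a=\Lambda_k$, $\kappa=k^2\geq9$ and
$w=-(\kappa+11)/a$. We assume that there is a skew moving pole and
derive a contradiction in three steps. The use of the residue theorem
on a traveling wave follows Hone \cite{Ho}. The use of unique Laurent
series and of pole-free combinations follows Eremenko \cite{Er} and
Conte and Musette \cite{CM}.

\subsection{Traveling-wave equations and their Laurent series}
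For $q=e^{\omega t}u(z)$, $r=e^{-\omega t}v(z)$, $z=x-ct$, define
\[
U=u''-cu+\tfrac13(a+2\beta)Nu,\qquad V=v''-cv+\tfrac13(a+2\beta)Nv,
\qquad \varepsilon=\tfrac13(a-\beta).
\]
The equations of motion and the definition of $J$ give
\begin{equation}\label{UV}
U'=-(\varepsilon J+\omega)u,\qquad V'=(\varepsilon J+\omega)v,\qquad
J'=Uv-uV .
\end{equation}
Differentiating the last equation twice we get
\[
J'''+(aN-c)J'+(a-\beta)N'J+3\omega N'=0 .
\]
We also integrate \eqref{mass} once and use $4Nu'v'=N'^2-J^2$. In the
variables $N=wn$, $J=2kwj$, $\theta=3\omega/(2k)$ the two results are
\begin{align}
nn''-\tfrac34n'^2+3\kappa j^2-3(\kappa+1)n^3-cn^2-Kn&=0,\label{I}\\
j'''-[(\kappa+11)n+c]\,j'+\big[\tfrac32(\kappa-9)j+\theta\big]n'&=0,
\label{II}
\end{align}
where $K$ is the constant of integration. At a pole we write
\[
n=\sum_{m\ge0}n_m\phi^{m-2},\qquad j=\sum_{m\ge0}j_m\phi^{m-3}.
\]
The recursion relations are homogeneous if $n_m$ and $j_m$ have weight
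$m$, and $c,\theta,K$ have weights $2,3,4$.

At a skew pole $n_0=1$ and $j_0=\pm1$. The two signs are exchanged by
the symmetry $(j,\theta)\to(-j,-\theta)$, so we may take $j_0=1$. At
order $m$ we have
\begin{equation}\label{rec}
\begin{aligned}
6\kappa\,j_m+[(m+1)(m-3)-9\kappa]\,n_m&=\dots,\\
m[(m-6)^2-\kappa]\,j_m+\tfrac32[(\kappa-9)m+40]\,n_m&=\dots,
\end{aligned}
\end{equation}
where the dots stand for terms with lower indices. The determinant is
\[
(m+1)(m-6)^2\,[10\kappa-m(m-3)],
\]
which is nonzero for $m=1,\dots,5$ and $m=7$. In particular
$n_1=j_1=0$. The last conclusion is valid for any solution, and not
only for a traveling wave. Indeed, in the derivation of
(\ref{I},\ref{II}) the time derivatives contribute only terms that are
two orders less singular than the leading ones.

At a symmetric pole $n_0=1/(\kappa+1)$, and $n_1=j_0=j_1=j_2=0$ by
Lemma~\ref{L2}. At order $m$, equation \eqref{I} expresses
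\begin{equation}\label{recs}
(m+1)(m-3)\,n_m,\qquad\text{and \eqref{II} expresses}\qquad
(m-6)\Big[(m-3)^2+\frac{\kappa-9}{\kappa+1}\Big]j_m,
\end{equation}
in terms of coefficients with lower indices.

\subsection{Step 1: reduction to one exponential}
Let $\Phi$ be the product of all moving poles $f$ of $q$ and $r$, each
taken once if it is symmetric and $\kappa+1$ times if it is skew. We
have just seen that $N$ has no residues. By \eqref{lead} and
Lemma~\ref{L3}(a) it follows that
\begin{equation}\label{Phi}
N=\frac6{a+2\beta}\,(\log\Phi)_{xx}.
\end{equation}

Let $f$ be a skew moving pole. The $x$-exponent is not constant on the
vertices of the Newton polytope of $f$, so it is not constant along
some edge. Let $T=e^{\lambda_0(x-ct)}$, $\lambda_0\neq0$, be the
monomial given by the primitive integer vector along this edge. Choose
a real linear function $\varpi$ whose maximum on the polytope is
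attained exactly on this edge. By taking it generic we can arrange that
the only integer vectors on which it vanishes are those parallel to the
edge.

Now replace $X_i$ by $\epsilon^{-\varpi_i}X_i$ and let $\epsilon\to0^+$.
Any nonzero quotient, multiplied by a suitable power of $\epsilon$,
tends to a monomial times a nonzero rational function of $T$. The limit
of $f$ has at least two terms, and hence a zero $T_0\neq0$. The limit
$\Phi_0$ of $\Phi$ has there a zero of order at least $\kappa+1$. By
\eqref{Phi}, $N$ itself tends to the nonzero function
$6(\log\Phi_0)_{xx}/(a+2\beta)$. The powers of $\epsilon$ needed for
$q$ and for $r$ are therefore reciprocal, and since the system is
invariant under $(q,r)\to(\gamma q,r/\gamma)$, the limits again form a
solution.

This solution is a traveling wave, in general with complex $c$ and
$\omega$. It has the following properties.
\begin{enumerate}
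\item $u'/u$ and $v'/v$ are rational in $T=e^{\lambda_0z}$ and finite
  at $T=0,\infty$.
\item $n$ is rational in $T$ and vanishes at $T=0,\infty$. Hence the
  same is true of $j$, $u'v'$ and $UV$, and $K=0$.
\item The pole at $T_0$ is skew, by \eqref{lead}.
\end{enumerate}
It remains to show that no such wave exists.

\subsection{Step 2: a sum of residues}
The rational differential $n^2j'\,dz=n^2j'\,dT/(\lambda_0T)$ is regular
at $T=0,\infty$, so its residues at the poles of the wave add up to
zero.

At a symmetric pole, the order $m=3$ of \eqref{II} gives
$\frac32(\kappa-9)j_3+\theta=0$. Thus \eqref{II} is a homogeneous
linear equation for $j-j_3$. From \eqref{recs} and $n_1=0$ we then get
$j_4=j_5=j_7=0$. Consequently $j'=3j_6\phi^2+O(\phi^4)$ and
$n^2=n_0^2\phi^{-4}+O(\phi^{-2})$, and the residue is zero.

At a skew pole with $j_0=1$ it is convenient to keep $K$ arbitrary for
the moment. The residue has weight $7$. Neither it nor the order $7$ of
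\eqref{rec} involves $n_6$ or $j_6$, because $n_1=j_1=0$. Hence
\[
\Res n^2j'=\theta\,(C_1K+C_2c^2),
\]
with $C_1,C_2$ depending only on $\kappa$. The ratio $C_2/C_1$ can be
read off from an exact solution. For arbitrary $g$ and $\theta$ let
\begin{equation}\label{ell}
n=\sigma^2,\qquad j=\sigma^3+g\sigma,\qquad
\sigma'^2=\sigma^4+\tfrac23(\kappa+2)g\sigma^2-\tfrac2{15}\theta\sigma
+\kappa g^2,\qquad \sigma=\phi^{-1}+\dots
\end{equation}
Substitution shows that \eqref{I} holds with
\[
c=\tfrac43(5\kappa+1)g,\qquad K=2\kappa g^2 .
\]
Since $j''=12\sigma^5+(6\kappa+14)g\sigma^3-\theta\sigma^2+cg\sigma
-g\theta/15$, equation \eqref{II} holds as well. For this solution
$n^2j'=\sigma^4(3\sigma^2+g)\sigma'$ is a derivative and has no
residue. Therefore
\begin{equation}\label{res}
\Res n^2j'=C_1\theta\Big[K-\frac{9\kappa c^2}{8(5\kappa+1)^2}\Big].
\end{equation}
The expansion of \eqref{ell} also gives the coefficients of weights $2$
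and $3$, which cannot depend on $K$:
\begin{equation}\label{low}
n_2=-\frac{(\kappa+2)\,c}{6(5\kappa+1)},\qquad n_3=2\delta,\qquad
j_3=3\delta,\qquad\text{where}\quad\delta=\frac\theta{60}.
\end{equation}

To find $C_1$ we set $c=0$ and $K=20(2-5\kappa)\hat K$. The
coefficients of weights $2$ and $5$ then vanish. At order $4$ the
right-hand sides of \eqref{rec} are $K$ and $0$, so
\[
n_4=2(4-\kappa)\hat K,\qquad j_4=-3(\kappa+1)\hat K .
\]
At order $7$ we have
\begin{align*}
6\kappa j_7+(32-9\kappa)n_7
&=-6\kappa j_3j_4+(18\kappa+19)n_3n_4+Kn_3
=(384+66\kappa-18\kappa^2)\,\delta\hat K,\\
7(1-\kappa)j_7+\tfrac32(7\kappa-23)n_7
&=\tfrac12(49-\kappa)n_3j_4-[3(\kappa-9)j_3+2\theta]n_4
=(21\kappa^2-138\kappa-459)\,\delta\hat K,
\end{align*}
with the solution
\[
n_7=-\frac{3(5\kappa^2+11\kappa+56)}{5\kappa-14}\,\delta\hat K,\qquad
j_7=-\frac{15(5\kappa^2-17\kappa-12)}{2(5\kappa-14)}\,\delta\hat K .
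\]
Thus
\[
\Res n^2j'=4j_7-6n_7+2n_3j_4-6n_3n_4
=\frac{2880\,\delta\hat K}{5\kappa-14},
\]
and $C_1\neq0$.

Both $n^2j'$ and the right-hand side of \eqref{res} change sign under
$(j,\theta)\to(-j,-\theta)$. So \eqref{res} is also the residue at a
pole with $j_0=-1$, and {\em all skew poles contribute equally}. There
is at least one such pole, and $K=0$. We conclude that
\[
\theta\,c=0 .
\]

\subsection{Step 3: the two remaining cases}
{\em The case $c=0$.} Suppose that there is a symmetric pole $z_0$. The
factors in \eqref{recs} are nonzero for all positive $m$ not divisible
by $3$, and the only remaining parameter $\theta$ has weight $3$. By
induction $n_m=j_m=0$ for all such $m$. Hence
\[
n(z_0+\zeta\phi)=\zeta^{-2}\,n(z_0+\phi),\qquad \zeta=e^{2\pi i/3}.
\]
Together with the period $2\pi i/\lambda_0$, the function $n$ then has
the period $2\pi i\zeta/\lambda_0$. But an elliptic function that tends
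to zero as $T\to0$ vanishes identically.

So all poles are skew. At each of them
\[
n=\phi^{-2}\pm2\delta\phi+O(\phi^4),\qquad
\pm j=\phi^{-3}\pm3\delta+O(\phi^3),
\]
and $j^2-n^3$ is regular. This function is rational in $T$ and vanishes
at $T=0,\infty$, so it is zero. Now \eqref{I} reduces to
$nn''-\frac34n'^2=3n^3$. If $n$ has a zero of order $m\geq1$ at $T=0$,
the left-hand side is asymptotic to $\frac14m^2\lambda_0^2n^2$ there,
which is a contradiction.

\medskip
{\em The case $\theta=0$, $c\neq0$.} Here $\omega=0$, and by \eqref{UV}
the function $UV-\frac12\varepsilon J^2$ is constant. It vanishes at
$T=0$, so $UV=\frac12\varepsilon J^2$.

Suppose again that there is a symmetric pole $z_0$, where
$u\sim u_0/\phi$ and $v\sim v_0/\phi$. We know that $J$ is regular
there. Since $U'$ cannot have a residue, $\varepsilon J(z_0)=0$, and
$U,V$ are regular. The regularity of $J'$ gives $U(z_0)v_0=u_0V(z_0)$,
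while $U(z_0)V(z_0)=0$. Hence $U(z_0)=V(z_0)=0$. If $\varepsilon=0$,
which is the case $k=3$, then $U$ and $V$ vanish identically and $J$ is
constant. This is impossible in the presence of a skew pole. If
$\varepsilon\neq0$, then $J$ has a zero of some order $m\geq1$ at
$z_0$, and the leading terms of \eqref{UV} give
\[
m^2=-2\varepsilon u_0v_0=\frac{9-\kappa}{\kappa+1}<0,
\]
which is also impossible.

So once more all poles are skew. By \eqref{low} they all have $n_3=0$
and the same $n_2$. Therefore $n''-6n^2+12n_2n$ has no poles and
vanishes identically. Let $\lambda$ and $\lambda'$ be the values of
$u'/u$ and $v'/v$ at $T=0$. Their sum is nonzero because $n$ vanishes
there, and letting $T\to0$ in the equation for $n$ we get
\[
(\lambda+\lambda')^2=-12n_2=\frac{2(\kappa+2)}{5\kappa+1}\,c .
\]
On the other hand, the equations for $u$ and $v$ give
$\lambda^3=c\lambda$ and $\lambda'^3=c\lambda'$, so
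$(\lambda+\lambda')^2$ equals $c$ or $4c$. This requires $\kappa=1$ or
$\kappa=0$, contrary to $\kappa\geq9$. The proof of
Proposition~\ref{P1}, and with it that of Theorem~\ref{T1}, is
complete. \hfill$\square$

\section{Conclusions}
We have found for which coefficients the Kodama-Hasegawa equation has
soliton solutions of Hirota's form with a nontrivial phase. Within the
family bilinearized in \cite{GHNO} this happens only for the Hirota and
Sasa-Satsuma equations, and for the other members the expansion gives
nothing beyond real mKdV solutions. When the Kerr term cannot be gauged
away, it happens precisely for the ratios $\beta_3/\beta_2=\Lambda_k$,
$k=1,2,\dots$, and for all other ratios the only soliton solution is
the pulse \eqref{PT}. The skew poles that produce this sequence also
led to the chirped solitons \eqref{new}, which exist for every ratio
$0\le\beta_3/\beta_2<5/2$ provided that $\alpha\neq0$.

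In case (ii) we have not determined whether there are soliton solutions
other than \eqref{PT} and \eqref{new}, and we have not studied the
stability of \eqref{new}. Theorem~\ref{T1} concerns quotients of
exponential polynomials only, and does not exclude solitary waves of
other kinds.

\begin{thebibliography}{99}
\bibitem{KH} Y. Kodama and A. Hasegawa, IEEE J. Quantum Electron.
  {\bf 23}, 510 (1987).
\bibitem{GHNO} C. Gilson, J. Hietarinta, J. Nimmo and Y. Ohta, Phys.
  Rev. E {\bf 68}, 016614 (2003); arXiv:nlin/0304025.
\bibitem{GSB} M. Gedalin, T. C. Scott and Y. B. Band, Phys. Rev. Lett.
  {\bf 78}, 448 (1997); arXiv:patt-sol/9612004.
\bibitem{MTC} D. Mihalache, N. Truta and L.-C. Crasovan, Phys. Rev. E
  {\bf 56}, 1064 (1997).
\bibitem{Sa} S. Yu. Sakovich, J. Phys. Soc. Jpn. {\bf 66}, 2527 (1997).
\bibitem{NR} J. H. B. Nijhof and G. H. M. Roelofs, J. Phys. A {\bf 25},
  2403 (1992).
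\bibitem{H} R. Hirota, J. Math. Phys. {\bf 14}, 805 (1973).
\bibitem{SS} N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. {\bf 60}, 409
  (1991).
\bibitem{Oh} Y. Ohta, AIP Conf. Proc. {\bf 1212}, 114 (2010).
\bibitem{WWSF} C. Wu, B. Wei, C. Shi and B.-F. Feng, {\em
    Multi-breather solutions to the Sasa-Satsuma equation},
  arXiv:2111.03266.
\bibitem{FSZW} B.-F. Feng, C. Shi, G. Zhang and C. Wu, J. Phys. A
  {\bf 55}, 235701 (2022).
\bibitem{SF} C. Shi and B.-F. Feng, {\em Soliton solutions to the
    coupled Sasa-Satsuma-mKdV equation}, arXiv:2603.18207.
\bibitem{SCZWF} C. Shi, X. Chen, G. Zhang, C. Wu and B.-F. Feng, {\em
    Soliton solutions to the coupled Sasa-Satsuma equation under mixed
    boundary conditions}, arXiv:2603.08686.
\bibitem{PT} M. J. Potasek and M. Tabor, Phys. Lett. A {\bf 154}, 449
  (1991).
\bibitem{KRS} V. I. Karpman, J. J. Rasmussen and A. G. Shagalov, Phys.
  Rev. E {\bf 64}, 026614 (2001); arXiv:nlin/0102008.
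\bibitem{PY} D. E. Pelinovsky and J. Yang, Chaos {\bf 15}, 037115
  (2005).
\bibitem{YA} J. Yang and T. R. Akylas, Stud. Appl. Math. {\bf 111}, 359
  (2003).
\bibitem{VPPKG} V. M. Vyas, P. Patel, P. K. Panigrahi, C. N. Kumar and
  W. Greiner, Phys. Rev. A {\bf 78}, 021803 (2008); arXiv:nlin/0702017.
\bibitem{LLTZ} Z. Li, L. Li, H. Tian and G. Zhou, Phys. Rev. Lett.
  {\bf 84}, 4096 (2000).
\bibitem{Ho} A. N. W. Hone, Physica D {\bf 205}, 292 (2005).
\bibitem{Er} A. Eremenko, J. Math. Phys. Anal. Geom. {\bf 2}, 278
  (2006).
\bibitem{CM} R. Conte and M. Musette, Stud. Appl. Math. {\bf 123}, 63
  (2009); arXiv:0903.2009.
\end{thebibliography}

\end{document}
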